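\documentclass[a4paper,USenglish,cleveref,numberwithinsect]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{Fixed-parameter Tractability of Boolean Valued CSPs via Splitting Inequalities}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Parameterized complexity and exact algorithms}
\keywords{fixed-parameter tractability, valued constraint satisfaction, flow-augmentation}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\vcsp}[1]{\textsc{VCSP}$(#1)$}
\newcommand{\maj}{\operatorname{maj}}
\newcommand{\core}{\operatorname{core}}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a finite set of cost functions on Boolean variables with values in $\N\cup\{\infty\}$. An instance of \vcsp{\Gamma} is a sum of functions from $\Gamma$, and the question is whether some assignment costs at most $k$. The parameterized complexity of this problem was classified for the special case \textsc{MinCSP}, in which every violation costs one, and recent work on search-space reduction speeds up the resulting algorithms. We classify the general problem: for every $\Gamma$, it is fixed-parameter tractable in $k$ or W[1]-hard. The boundary is explicit. Each of the main tractable classes is defined by a single inequality, which says that violating two independent parts of one constraint is never cheaper than violating them in two separate constraints. These classes put submodular minimization, \textsc{Almost $2$-SAT}, \textsc{Chain SAT} and \textsc{Coupled Min-Cut} under a common criterion, and they contain NP-hard problems whose \textsc{MinCSP} versions are W[1]-hard. Our proof uses directed flow-augmentation but not the dichotomy for unweighted Boolean \textsc{MinCSP}, of which it gives a short new proof.
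\end{abstract}

\section{Introduction}
Many optimization problems ask for an assignment to variables that does as little damage as possible to a collection of local requirements. Valued constraint satisfaction problems (VCSPs) are the standard model for such tasks. A \emph{cost function} of arity $\ell$ is a map $\varphi\colon\{0,1\}^\ell\to\N\cup\{\infty\}$, and a \emph{language} $\Gamma$ is a finite set of cost functions. A \emph{constraint} applies a function from $\Gamma$ to a tuple of variables. We study the following problem, with $k$ as the parameter.

\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\vcsp{\Gamma}\\
\textbf{Input:} A multiset of constraints over $\Gamma$ and an integer $k$.\\
\textbf{Task:} Find an assignment of total cost at most $k$, or report that there is none.
\end{minipage}}\medskip

Rational costs can be scaled to integers. To parameterize by the excess over the sum of the minima of all constraints, one subtracts from each function its minimum.

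Cohen, Cooper, Jeavons and Krokhin~\cite{CCJK} determined for which Boolean languages the problem is solvable in polynomial time, and this classification was later extended to all finite domains~\cite{KKR,TZ}. Parameterized classifications have concentrated on \textsc{MinCSP}, where all costs are $0$ or $1$. For Boolean \textsc{MinCSP}, Bonnet, Egri and Marx~\cite{BEM} characterized constant-factor approximability in fixed-parameter tractable (FPT) time. Kim, Kratsch, Pilipczuk and Wahlstr\"om~\cite{KKPW3} characterized exact solvability in FPT time. Jansen and Verhaegh~\cite{JV} characterized when one can efficiently detect \emph{essential} constraints, which every constant-factor approximation must violate and whose removal shrinks the search space of an FPT algorithm.

\subparagraph{Valued constraints}
For general cost functions, the question underneath this line of work has remained unanswered: when is there an FPT algorithm in the first place? Iwata, Wahlstr\"om and Yoshida~\cite{IWY} gave one for languages with a bisubmodular relaxation, but to our knowledge no classification was known.

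The answer cannot be read off from the dichotomy for \textsc{MinCSP}. In both of the following examples, the language also contains the unary functions $x$ and $1-x$.
\begin{itemize}
\item Let $\varphi_\gamma(x_1,y_1,x_2,y_2)$ be $0$, $1$ or $\gamma$, according to whether none, one or both of the implications $x_1\to y_1$ and $x_2\to y_2$ fail. For $\gamma=1$ the problem is W[1]-hard~\cite{KKPW3,MR}. For $\gamma=2$ it is a minimum cut problem. For $\gamma\ge3$ it is NP-hard~\cite{CCJK}, and we show that it is FPT.
\item Let $\varphi(x,y,z)$ be $0$ if $x\to y$ holds and $1+z$ otherwise. Its \textsc{MinCSP} version is a minimum cut problem, yet we show that the valued problem is W[1]-hard.
\end{itemize}

\subparagraph{Our results and other dichotomies}
A \emph{zero tuple} of $\varphi$ is a tuple of cost $0$, and the \emph{zero set} $R_\varphi$ consists of all zero tuples. The operations $\wedge$, $\vee$, $\oplus$ and the ternary majority $\maj$ act on tuples coordinatewise.

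\begin{definition}\label{def:classes}
Let $\varphi$ be a cost function.
\begin{itemize}
\item It is \emph{median-splitting} if
\[\varphi(\maj(b,r,u))+\varphi(\maj(b,r,v))\le\varphi(b)\]
for all tuples $b$ and all zero tuples $r,u,v$ such that $u$ and $v$ differ from $r$ on disjoint sets of coordinates and $r\oplus u\oplus v$ is a zero tuple.
\item It is \emph{meet-splitting} if, for all tuples $b$ and all zero tuples $u,v$,
\[\varphi\big(u\wedge(v\vee b)\big)+\varphi\big(v\wedge(u\vee b)\big)\le\varphi(b).\]
\item It is \emph{meet-absorbing} if $b\wedge r$ is a zero tuple whenever $r$ is one and $\varphi(b)<\infty$.
\end{itemize}
Exchanging $\wedge$ and $\vee$ defines \emph{join-splitting} and \emph{join-absorbing}. We call $\varphi$ \emph{$0$-valid} (\emph{$1$-valid}) if the all-zero (all-one) tuple minimizes it. We call it \emph{crisp affine} if it has no zero tuple, or if it takes values in $\{0,\infty\}$ and $R_\varphi$ is an affine subspace. A language has one of these properties if all its functions have it.
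\end{definition}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite Boolean language.
\begin{enumerate}
\item If $\Gamma$ is $0$-valid or $1$-valid, then \vcsp{\Gamma} is solvable in polynomial time.
\item If $\Gamma$ is crisp affine, meet-absorbing or join-absorbing, then \vcsp{\Gamma} is FPT.
\item If $\Gamma$ is median-splitting, then \vcsp{\Gamma} is FPT.
\item If $\Gamma$ is meet-splitting or join-splitting, then \vcsp{\Gamma} is FPT.
\item In all other cases, \vcsp{\Gamma} is W[1]-hard.
\end{enumerate}
\end{theorem}

All algorithms are deterministic, and the criterion can be checked in time polynomial in the size of the tables of the functions. \cref{tab:comparison} places the theorem next to the earlier results.

For $\{0,1\}$-valued functions, a splitting inequality can fail in two ways. Either the zero set lacks the corresponding closure property, or one tuple violates two unrelated clauses. The second obstruction is the induced $2K_2$ in the criteria of~\cite{KKPW3}, so we recover the unweighted dichotomy of that paper. Every submodular function with minimum $0$ satisfies all three splitting inequalities, since these functions form a polynomial-time solvable language together with $x$, $1-x$ and $x\to y$; see also \cref{rem:sub} for a direct argument. The function $\varphi_\gamma$ is meet-splitting exactly when $\gamma\ge2$.

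\begin{table}[t]
\centering\small
\begin{tabular}{p{8.5em}||p{8em}|p{6em}||p{9.5em}}
Zero sets & \textsc{MinCSP}, FPT exact~\cite{KKPW3} & Essential detection~\cite{JV} & \textsc{VCSP}, FPT exact (\cref{thm:main})\\\hline\hline
Bijunctive & if Gaifman graphs are $2K_2$-free & easy & if median-splitting\\\hline
IHS-B & if arrow graphs are $2K_2$-free & easy & if meet- or join-splitting\\\hline
Otherwise, Horn or dual Horn & hard & hard & if meet- or join-absorbing\\\hline
Otherwise, affine & hard & hard & if crisp affine\\\hline
None of the above & hard & hard & hard
\end{tabular}
\caption{The three dichotomies, for languages whose functions all have minimum $0$ and that are neither $0$-valid nor $1$-valid. The first two rows overlap, and a problem is hard when no tractable entry applies. Each hardness result holds under the assumptions of its source.}\label{tab:comparison}
\end{table}

\subparagraph{Techniques}
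The algorithms use directed flow-augmentation~\cite{KKPW1} to place violated clauses on the paths of a flow. As in~\cite{KKPW3}, this gives several linear orders on the candidates for each violated constraint. Requiring that all these orders select the same candidate is a W[1]-hard task in general. We therefore require it only of orders that coincide up to reversal, and let the others select different candidates. The splitting inequalities guarantee that this relaxation does not increase the cost. In the median-splitting case, what remains is a single $2$-SAT formula. In the meet-splitting case we compute a least solution. It can accidentally select one candidate in two different orders, and we repair this by a peeling argument. Negative clauses are handled by lazy branching, an idea we take from~\cite{KKPW3,KW}.

For hardness, we simulate variables over a large ordered domain by cuts in paths, following the reductions for paired cut problems~\cite{KKPW3,MR}. Two gadgets turn a failed inequality into a constraint that ties two such variables together by a permutation. If the language cannot negate variables, the gadgets first produce the order-reversing permutation, which then serves as negation. Simulated negation also plays a central role in~\cite{KKPW3}.

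\subparagraph{Organization}
\cref{sec:prelim} collects notation and the results that we use. \cref{sec:positive} proves Cases 2--4 of \cref{thm:main}; Case 1 is immediate. \cref{sec:hardness} proves Case 5, and \cref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}
We order tuples coordinatewise. We write $[n]=\{1,\dots,n\}$, and $[P]$ for the truth value of a statement $P$. For a constraint $e$ and a coordinate $x$, we let $x(e)$ be the variable in that coordinate. For an assignment $\alpha$, we let $\alpha(e)$ be the tuple that it induces on $e$. The constraint is \emph{violated} if this tuple has positive cost. An assignment of cost at most $k$ thus violates at most $k$ constraints.

A function is \emph{crisp} if its values are $0$ and $\infty$, and we identify it with its zero set. The projection of a relation $R$ to a set $Y$ of coordinates is $R|_Y$. A coordinate is \emph{constant} if all tuples of $R$ agree on it. Two coordinates $x,y$ are \emph{adjacent} if $R|_{\{x,y\}}\ne\{0,1\}^2$. A clause is \emph{valid} if all tuples of $R$ satisfy it. Exchanging $0$ and $1$ swaps the meet and join versions of every definition, so we treat only the meet versions.

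\subsection{Pins and guesses}
Our algorithms allow \emph{pins}, which prescribe the values of some variables. A \emph{solution} is an assignment of cost at most $k$ that respects the pins. In the analysis we fix a solution $\alpha$.

To \emph{guess} is to branch over at most $(\log n)^{g(k)}$ options, where $n\ge 4$ bounds the input size and $g$ is computable. Each branch makes a number of guesses that is bounded in terms of $k$, so the total number of branches is $f(k)\cdot n$ for a computable $f$. Every output is checked. It therefore suffices to show that the branch with correct guesses finds a solution.

To \emph{settle} a constraint $e$, we guess $\alpha(e)$, pin its variables accordingly, delete $e$ and subtract its cost from $k$. Settling a constraint that $\alpha$ violates decreases $k$.

A yes-instance has at most $k$ constraints without a zero tuple, and we settle these first. We also remove repeated variables within a constraint, using fresh variables and crisp equalities. Crisp equality is crisp affine, and it has all splitting and absorbing properties. Hence in \cref{sec:positive} every function has a zero tuple and every constraint has distinct variables.

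\subsection{Characterizations of constraint classes}
We use the following standard facts~\cite{CKZ,Schaefer}.

A relation is \emph{bijunctive} if it is defined by clauses with at most two literals. Equivalently, it is closed under $\maj$. Projections of bijunctive relations are bijunctive. A relation is \emph{Horn} if it is closed under $\wedge$, and \emph{dual Horn} if it is closed under $\vee$. It is \emph{IHS-B$^-$} if it is defined by positive unit clauses, implications and clauses with only negative literals. Equivalently, it is closed under $x\wedge(y\vee z)$. The class IHS-B$^+$ is dual, and a set of relations is \emph{IHS-B} if all its members are IHS-B$^-$ or all are IHS-B$^+$.

A \emph{pp-definition} uses conjunction, equality and existential quantification.

\begin{lemma}[\cite{CKZ,Schaefer}]\label{lem:post}
Let $\Delta$ be a finite set of Boolean relations that contains $\{0\}$ and $\{1\}$.
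\begin{enumerate}
\item If $\Delta$ is not Horn, dual Horn, bijunctive or affine, then satisfiability over $\Delta$ is NP-hard.
\item If $\Delta$ is Horn but not IHS-B$^-$, then it pp-defines every Horn relation.
\item If $\Delta$ is affine but not bijunctive, then it pp-defines every affine relation.
\end{enumerate}
\end{lemma}

Taking $v=r$ in \cref{def:classes} shows that a median-splitting function satisfies
\begin{equation}\label{eq:mono}
\varphi(\maj(b,r,u))\le\varphi(b)\qquad\text{for all $b$ and all zero tuples $r,u$.}
\end{equation}
By letting $b$ be a zero tuple, we see that the zero sets of median-splitting, meet-splitting and meet-absorbing functions are bijunctive, IHS-B$^-$ and Horn, respectively.

\begin{remark}\label{rem:sub}
Let $\varphi$ be submodular with minimum $0$. Then $R_\varphi$ is a lattice, and $\varphi(c\wedge w)+\varphi(c\vee w)\le\varphi(c)$ for every tuple $c$ and every zero tuple $w$. For zero tuples $u,v$, put $c=b\vee(u\wedge v)$, so that $\varphi(c)\le\varphi(b)$. We have $c\wedge u=u\wedge(v\vee b)$ and $(c\vee u)\wedge v=v\wedge(u\vee b)$. These two tuples cost at most $\varphi(c\wedge u)+\varphi(c\vee u)\le\varphi(b)$ in total, so $\varphi$ is meet-splitting.
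\end{remark}

\subsection{Flow-augmentation}
Let $G$ be a directed multigraph with vertices $s$ and $t$, whose arcs have capacity $1$ or $\infty$. Let $Z$ be a set of unit-capacity arcs, and let $S$ be the set of vertices reachable from $s$ in $G-Z$. We call $Z$ a \emph{star cut} with \emph{side} $S$ if $t\notin S$ and $Z$ is exactly the set of arcs that leave $S$. Its \emph{core} $\core_G(Z)$ consists of the arcs of $Z$ whose head reaches $t$ in $G-Z$. We write $G+A$ for $G$ with a set $A$ of infinite-capacity arcs added.

\begin{theorem}[{\cite[Section 3]{KKPW1}}]\label{thm:fa}
Given an $n$-vertex graph $G$, vertices $s,t$ and an integer $\kappa$, one can compute in FPT time a family of $2^{\Oh(\kappa^4\log\kappa)}(\log n)^{\Oh(\kappa^3)}$ pairs $(A,\mathcal P)$ with the following property. For every star cut $Z$ with side $S$ and $|Z|\le\kappa$, there is a pair such that:
\begin{itemize}
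\item no arc of $A$ leaves $S$;
\item $Z'=\core_{G+A}(Z)$ is a minimum $st$-cut of $G+A$; and
\item $\mathcal P$ is a maximum $st$-flow of $G+A$, each of its paths contains exactly one arc of $Z$, and these arcs form $Z'$.
\end{itemize}
\end{theorem}

For such a pair, let $S'$ be the set of vertices reachable from $s$ in $G-Z'$. Then
\[\core_G(Z)\subseteq Z',\qquad S\subseteq S',\qquad t\notin S'.\]
On each path of $\mathcal P$, the vertices before its arc of $Z'$ lie in $S$, since no arc of $G+A-Z$ leaves $S$. The vertices after that arc lie outside $S'$, since they reach $t$ in $G+A-Z'$.

\section{Positive results}\label{sec:positive}
We begin with Case 2 of \cref{thm:main}, which needs only a bounded search.

\begin{lemma}
If $\Gamma$ is crisp affine or meet-absorbing, then \vcsp{\Gamma} is FPT.
\end{lemma}
\begin{proof}
In the crisp affine case, what remains after the initial settling is a system of linear equations.

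In the meet-absorbing case we maintain an assignment $\rho\le\alpha$ that sets all variables pinned to $1$ to $1$. Initially it is $0$ on all other variables. Suppose that $\rho$ violates a constraint $e$.

If no zero tuple lies above $\rho(e)$, then $\alpha$ violates $e$. We settle $e$ and update $\rho$ to the new pins. Otherwise, let $r$ be the least zero tuple above $\rho(e)$, which exists because the zero set is Horn. The tuple $\alpha(e)\wedge r$ is also a zero tuple above $\rho(e)$. Hence $r\le\alpha(e)$, and we raise $\rho(e)$ to $r$.

Each step decreases $k$ or raises a variable. When no step applies, $\rho$ is a solution.
\end{proof}

\subsection{Ordering the candidates}
Both remaining algorithms construct a graph $G$ and a star cut $Z$ with side $S$. The algorithm knows $G$, whereas $Z$ depends on $\alpha$. We call $(G,Z)$ a \emph{cut model} if the following hold.
\begin{itemize}
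\item Every variable is a vertex of $G$, and every unit-capacity arc belongs to one constraint.
\item The arcs of a constraint are indexed by a finite list that depends only on its cost function. The index determines for which coordinates $x$ the variable $x(e)$ is the tail or the head of the arc.
\item Every arc of $Z$ belongs to a constraint that $\alpha$ violates. In particular, $|Z|=\Oh(k)$.
\item The assignment $\sigma$ with $\sigma(z)=[z\in S]$ satisfies every constraint that $\alpha$ satisfies.
\end{itemize}

Given a cut model, we guess the pair from \cref{thm:fa}. Let $Z'$ and $S'$ be as defined there, and let $e_1,\dots,e_m$ be the constraints that own arcs of $Z'$. For each $i$, we guess the cost function $\varphi_i$ of $e_i$ and the indices of its arcs in $Z'$. Let $R_i$ be the zero set of $\varphi_i$. Let $Y_i$ be the set of coordinates $x$ for which $x(e_i)$ is an endpoint of one of these arcs, and put $\beta_{i,x}=1$ if it is a tail and $\beta_{i,x}=0$ if it is a head.

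Suppose that $E_i$ is a set of constraints with a linear order $<_x$ for each $x\in Y_i$. For $p,e\in E_i$ and $x\in Y_i$, define
\[d_p(x,e)=\begin{cases}1&\text{if }e<_xp,\\ \beta_{i,x}&\text{if }e=p,\\ 0&\text{if }e>_xp.\end{cases}\]
One should think of $d_p$ as the values that the variables take if $p$ is the violated constraint. Note that $d_p(x,e)$ is nondecreasing as $p$ moves up in $<_x$.

\begin{lemma}\label{lem:order}
One can guess pairwise disjoint sets $E_1,\dots,E_m$ of constraints, and linear orders $<_x$ on $E_i$ for $x\in Y_i$, such that $e_i\in E_i$, all members of $E_i$ have cost function $\varphi_i$, and:
\begin{description}
\item[(O1)] $[x(e)\in S]=[x(e)\in S']=d_{e_i}(x,e)$ for all $x\in Y_i$ and $e\in E_i$;
\item[(O2)] $d_p(\cdot,e)\in R_i|_{Y_i}$ for all distinct $p,e\in E_i$.
\end{description}
\end{lemma}
\begin{proof}
Using a perfect hash family~\cite{NSS}, guess a coloring of the constraints with $k$ colors under which those violated by $\alpha$ get distinct colors. Guess the color of each $e_i$, and the path of $\mathcal P$ on which each of its arcs in $Z'$ lies. Let $E_i$ consist of all constraints with this color and with cost function $\varphi_i$ whose arcs with the same indices lie on the same paths.

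For $x\in Y_i$, choose an arc of $e_i$ in $Z'$ that is incident with $x(e_i)$. Order $E_i$ by the positions of the arcs with this index along their common path. The observation after \cref{thm:fa} gives (O1).

Now delete from $E_i$ every $p$ for which $d_p(\cdot,e)\notin R_i|_{Y_i}$ for some $e\ne p$ in $E_i$. This establishes (O2). It does not delete $e_i$. Indeed, by the coloring, $\alpha$ and hence $\sigma$ satisfy every $e\in E_i\setminus\{e_i\}$, and $d_{e_i}(\cdot,e)$ is the restriction of $\sigma(e)$ to $Y_i$.
\end{proof}

Both properties persist if we shrink $E_i$ while keeping $e_i$. An arc of a constraint in $E_i$ is \emph{tracked} if the arc of $e_i$ with the same index is in $Z'$. If $|E_i|=1$, then we have found a constraint that $\alpha$ violates. Otherwise we can use the following observation.

\begin{lemma}\label{lem:adjacent}
Suppose that $|E_i|\ge2$. Then $R_i$ contains two tuples that differ on all of $Y_i$, so no coordinate of $Y_i$ is constant. If $x,y\in Y_i$ are adjacent, then $<_x$ and $<_y$ are equal or reverse to each other. If $x\to y$ is valid, then they are equal.
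\end{lemma}
\begin{proof}
For $p\ne e$, the tuples $d_p(\cdot,e)$ and $d_e(\cdot,p)$ are complementary, and both lie in $R_i|_{Y_i}$. This proves the first claim. It also shows that the set of pairs $(d_p(x,e),d_p(y,e))$ with $p\neq e$ is closed under complement and contained in $R_i|_{\{x,y\}}$. For adjacent $x,y$, this set is therefore $\{00,11\}$ or $\{01,10\}$. The latter is impossible if $x\to y$ is valid.
\end{proof}

\subsection{Median-splitting languages}
In this subsection, the \emph{clauses} of a function are the valid clauses of its zero set that have at most two literals. A clause lies \emph{inside} a set of coordinates if all its coordinates belong to that set. We first extend the splitting inequality to any number of parts.

\begin{lemma}\label{lem:median}
Let $\varphi$ be median-splitting, and let $Y_1,\dots,Y_h$ be disjoint sets of coordinates such that no two coordinates from different sets are adjacent. Suppose that two zero tuples $w,w'$ differ on all of $Y_1\cup\dots\cup Y_h$. Let $b,c_1,\dots,c_h$ be tuples such that every clause violated by $c_j$ lies inside $Y_j$ and is violated by $b$. Then $\sum_j\varphi(c_j)\le\varphi(b)$.
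\end{lemma}
\begin{proof}
We use induction on $h$. Let $h=1$ and $c=c_1$. Let $X\subseteq Y_1$ be the set of coordinates that occur in clauses violated by $c$. The tuples $b$ and $c$ agree on $X$. No coordinate of $Y_1$ is constant, so $c$ violates no unit clause.

Let $L$ be the closure, under valid implications between literals, of the set of literals outside $X$ that are true in $c$. Valid implications are transitive, and $c$ violates no clause with a coordinate outside $X$. Hence all literals of $L$ are true in $c$.

Overwrite $w$ and $w'$ so that all literals of $L$ become true, and call the results $r$ and $u$. These are zero tuples. Indeed, no unit clause is falsified, and if a literal of a two-literal clause is falsified, then the other literal belongs to $L$. Outside $X$ we have $r=u=c$. On each coordinate of $X$, the tuple $b$ and at least one of $r,u$ agree with $c$. Thus $c=\maj(b,r,u)$, and \eqref{eq:mono} gives $\varphi(c)\le\varphi(b)$.

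Now let $h\ge2$ and $Y'=Y_2\cup\dots\cup Y_h$. The projection of $R_\varphi$ to $Y_1\cup Y'$ is bijunctive and has no adjacency between $Y_1$ and $Y'$. It is therefore the product of its projections to $Y_1$ and to $Y'$. So there is a zero tuple $u$ that equals $w'$ on $Y_1$ and $w$ on $Y'$, and a zero tuple $v$ that equals $w$ on $Y_1$ and $w'$ on $Y'$. After replacing them by $\maj(u,w,w')$ and $\maj(v,w,w')$, we may assume that $u$ and $v$ differ only where $w$ and $w'$ differ.

Put $r=\maj(w,u,v)$. Then $u$ and $v$ differ from $r$ on disjoint sets, which contain $Y_1$ and $Y'$ respectively. Moreover, $r\oplus u\oplus v=\maj(w',u,v)$ is a zero tuple. Hence $b_1=\maj(b,r,u)$ and $b_2=\maj(b,r,v)$ satisfy $\varphi(b_1)+\varphi(b_2)\le\varphi(b)$. Since $b_1$ agrees with $b$ on $Y_1$ and $b_2$ agrees with $b$ on $Y'$, induction gives $\varphi(c_1)\le\varphi(b_1)$ and $\sum_{j\ge2}\varphi(c_j)\le\varphi(b_2)$.
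\end{proof}

\begin{lemma}
If $\Gamma$ is median-splitting, then \vcsp{\Gamma} is FPT.
\end{lemma}
\begin{proof}
We use iterative compression~\cite{RSV}, adding the constraints one at a time. We may therefore assume that we know an assignment that violates at most $k+1$ constraints. We settle these constraints, and negate variables so that the known assignment becomes all-zero. Negating arguments preserves the median-splitting property and keeps the language finite. Every clause of every remaining constraint now contains a negative literal.

Let $G$ be the implication graph~\cite{APT}. Its vertices are the literals together with $s$ and $t$, where we put $\neg s=t$. We regard a unit clause $(\ell)$ as $(\ell\vee t)$. Each clause $(\ell\vee\ell')$ of each constraint contributes the unit-capacity arcs $\neg\ell\to\ell'$ and $\neg\ell'\to\ell$. Each literal $\ell$ that is pinned to true contributes the infinite-capacity arcs $s\to\ell$ and $\neg\ell\to t$.

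Deleting the arcs of all clauses violated by $\alpha$ separates $s$ from $t$. Let $D$ be an inclusion-minimal subset of these clauses with the same effect. Let $S$ be the set reachable from $s$ in $G-D$, and let $Z$ be the set of arcs that leave $S$. Then $Z$ is a star cut consisting of arcs of clauses in $D$. Put $\sigma(z)=[z\in S]$ for each variable $z$.

\begin{claim}\label{clm:model}
The assignment $\sigma$ respects the pins and violates exactly the clauses in $D$. Moreover, $\core_G(Z)=Z$.
\end{claim}
\begin{claimproof}
If $\neg\ell\in S$, then $\ell$ reaches $t$ in $G-D$ by the symmetry of the implication graph. So $S$ contains no complementary pair of literals, and $\sigma$ makes all literals in $S$ true. In particular, it respects the pins.

A clause outside $D$ has the form $(\neg z\vee\ell)$. Either $z\notin S$ or $\ell\in S$, so $\sigma$ satisfies it. If $\sigma$ also satisfied some $C\in D$, then $s$ together with the literals true under $\sigma$ would be a closed set in $G-(D\setminus\{C\})$. This contradicts the minimality of $D$.

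Now let $a=(\ell\to\ell')$ be an arc of $Z$, belonging to $C\in D$. If the other arc $\neg\ell'\to\neg\ell$ of $C$ is also in $Z$, then $\neg\ell'\in S$, so $\ell'$ reaches $t$ in $G-D$. Otherwise, take an $st$-path in $G-(D\setminus\{C\})$. The arc on which it leaves $S$ for the last time must be $a$, and the rest of the path avoids $Z$. In both cases $a\in\core_G(Z)$.
\end{claimproof}

Thus $(G,Z)$ is a cut model. We apply \cref{lem:order} and note that $Z'=Z$. If some $E_i$ is a singleton, we settle its member and repeat with the smaller value of $k$. Assume from now on that all $E_i$ have at least two members.

Call a clause \emph{tracked} if one of its arcs is tracked. A clause of $D$ has the form $(\neg z)$, $(\neg z\vee z')$ or $(\neg z\vee\neg z')$. By \cref{clm:model}, the set $Z$ contains the arc $z\to t$ in the first case, the arc $z\to z'$ in the second, and the arcs $z\to\neg z'$ and $z'\to\neg z$ in the third. Hence all clauses in $D$ are tracked, and every tracked clause of a constraint in $E_i$ lies inside $Y_i$.

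Partition $Y_i$ into \emph{classes} by putting $x$ and $y$ together if $<_x$ and $<_y$ are equal or reverse. By \cref{lem:adjacent}, coordinates from different classes are not adjacent. So every tracked clause lies inside one class.

Let $\Phi$ be the conjunction of the pins, all clauses that are not tracked, and the following condition for every $i$ and every class $K\subseteq Y_i$:
\begin{equation}\label{eq:select}
\text{there is }p_K\in E_i\text{ such that }x(e)=d_{p_K}(x,e)\text{ for all }x\in K\text{ and }e\in E_i.
\end{equation}
As $p$ moves along the common order of $K$, every entry $d_p(x,e)$ with $x\in K$ changes monotonically. The majority of any three of the tuples allowed by \eqref{eq:select} is therefore the middle one. Thus \eqref{eq:select} is a bijunctive relation with at most $|E_i|$ tuples, and we can list its valid clauses in polynomial time. So $\Phi$ is a $2$-SAT formula. By \cref{clm:model} and (O1) it is satisfied by $\sigma$, and we compute some satisfying assignment $\rho$.

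It remains to bound the cost of $\rho$. Constraints outside the sets $E_i$ are satisfied. Let $e\in E_i$. If $e\ne p_K$, then $\rho(e)$ violates no clause inside $K$, by (O2). So all clauses violated by $\rho(e)$ lie inside the union of the classes $K$ with $p_K=e$. These clauses are tracked, so $\alpha(e_i)$ violates them too. By \cref{lem:adjacent,lem:median},
\[\sum_{e\in E_i}\varphi_i(\rho(e))\le\varphi_i(\alpha(e_i)).\]
Summing over $i$ shows that $\rho$ is a solution.
\end{proof}

\subsection{Meet-splitting languages}
Here the zero sets are IHS-B$^-$. An \emph{arrow} is a valid implication $x\to y$ between two distinct non-constant coordinates. A zero set is defined by its arrows, its valid positive unit clauses and its valid negative clauses. A tuple is \emph{low} if it satisfies all valid negative clauses. Equivalently, it lies below some zero tuple.

\begin{lemma}\label{lem:meet}
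Let $\varphi$ be meet-splitting, and let $Y_1,\dots,Y_h$ be disjoint sets of non-constant coordinates with no arrow between different sets. Suppose that these sets can be divided into two groups, possibly empty, such that for each group some zero tuple equals $1$ on all its sets. Let $b$ be a tuple, and let $c_1,\dots,c_h$ be low tuples that satisfy all valid positive unit clauses. If every arrow violated by $c_j$ lies inside $Y_j$ and is violated by $b$, then $\sum_j\varphi(c_j)\le\varphi(b)$.
\end{lemma}
\begin{proof}
We use induction on $h$. Let $h=1$ and $c=c_1$. Obtain $u$ from $c$ by raising to $1$ the head of every arrow that $c$ violates. Obtain $r$ from $c$ by lowering to $0$ the tail of every such arrow. Both tuples satisfy all arrows, by transitivity, and all valid positive unit clauses. Both are low, since they lie below every zero tuple above $c$. So $r\le u$ are zero tuples.

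They differ only on coordinates of arrows that $c$ violates, and there $b$ agrees with $c$. Hence $c=u\wedge(r\vee b)$, and the splitting inequality gives $\varphi(c)\le\varphi(b)$.

Let $h\ge2$. If one group is empty, move one of the sets into it. Let $U$ and $V$ be the unions of the two groups. Let $u$ be the least zero tuple that equals $1$ on $U$. It equals $1$ exactly on $U$, on the heads of arrows from $U$, and on the coordinates that are constantly $1$. In particular, $u$ equals $0$ on $V$. Define $v$ from $V$ in the same way.

Then $b_1=u\wedge(v\vee b)$ agrees with $b$ on $U$, and $b_2=v\wedge(u\vee b)$ agrees with $b$ on $V$. We have $\varphi(b_1)+\varphi(b_2)\le\varphi(b)$. Now apply induction to the first group with $b_1$ and to the second group with $b_2$.
\end{proof}

\begin{lemma}
If $\Gamma$ is meet-splitting, then \vcsp{\Gamma} is FPT.
\end{lemma}
\begin{proof}
Let $G$ have the variables and $s,t$ as its vertices. Each arrow of a constraint contributes the corresponding unit-capacity arc. Each valid positive unit clause on a variable $z$ contributes a unit-capacity arc $s\to z$. A pin $z=1$ contributes an infinite-capacity arc $s\to z$, and a pin $z=0$ contributes an infinite-capacity arc $z\to t$.

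Let $S$ be the set reachable from $s$ after deleting the arcs whose clauses $\alpha$ violates, and let $Z$ be the set of arcs that leave $S$. The assignment $\sigma$ defined by $S$ satisfies $\sigma\le\alpha$. It therefore satisfies every negative clause that $\alpha$ satisfies, and $(G,Z)$ is a cut model.

The algorithm works in rounds. With correct guesses, each round finds a solution, decreases $k$, or enlarges $\core_G(Z)$ while leaving $Z$ unchanged. Since $|Z|=\Oh(k)$, there are $\Oh(k^2)$ rounds.

A round starts by applying \cref{lem:order}. Whenever some $E_i$ is a singleton, we settle its member and end the round. Otherwise we run the following propagation. It maintains a set $T$ of vertices, initially $\{s\}$, and sets $L_i\subseteq E_i$, initially equal to $E_i$.
\begin{enumerate}
\item If an arc that is not tracked leaves $T$, add its head to $T$.
\item If $x\in Y_i$ and $e\in E_i$ satisfy $x(e)\in T$, remove from $L_i$ every $p$ with $d_p(x,e)=0$.
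\item If $x\in Y_i$ and $e\in E_i$ satisfy $d_p(x,e)=1$ for all $p\in L_i$, add $x(e)$ to $T$.
\item Suppose that the orders $<_x$ and $<_y$ differ on $E_i$, and that some $p$ is the least element of $L_i$ in both. Then remove $p$ from $L_i$ and append it to a list $\Lambda_{i,x,y}$.
\end{enumerate}
The propagation stops when no rule changes anything or some $L_i$ is empty. This takes polynomial time.

\begin{claim}\label{clm:inv}
As long as Rule 4 has removed none of $e_1,\dots,e_m$, we have $T\subseteq S'$ and $e_i\in L_i$ for all $i$.
\end{claim}
\begin{claimproof}
Only arcs of $Z'$ leave $S'$, and these are tracked. So Rule 1 preserves the invariant. By (O1), Rule 2 does not remove $e_i$, and Rule 3 adds only vertices of $S'$.
\end{claimproof}

We guess whether Rule 4 removes some $e_i$. If it does, we also guess a list $\Lambda_{i,x,y}$ that contains $e_i$. The elements of this list were appended in increasing order with respect to both $<_x$ and $<_y$, so the two orders agree on it. We replace $E_i$ by this list and restart the propagation. This decreases the number of distinct orders on $E_i$, so it happens only $\Oh(k)$ times in a round.

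We may thus assume that Rule 4 removes no $e_i$. Let $\rho$ be the assignment defined by the final set $T$. By \cref{clm:inv} we have $t\notin T$, so $\rho$ respects the pins by Rule 1. There are two cases.

\emph{Case 1: $\rho$ satisfies the valid negative clauses of all constraints.} Partition $Y_i$ into classes of coordinates with equal orders. For a class $K$, let $p_K$ be the least element of $L_i$ in its order. Rules 2 and 3 give
\[\rho(x(e))=d_{p_K}(x,e)\qquad\text{for all }x\in K\text{ and }e\in E_i.\]
By Rule 4, different classes have different constraints $p_K$.

By \cref{lem:adjacent}, no coordinate of $Y_i$ is constant and no arrow joins two classes. So every tracked arc is an arrow inside one class $K$. The assignment $\rho$ can violate it only at $p_K$, because $\rho(e)$ takes a single value on $K$ for every $e\in E_i\setminus\{p_K\}$. It violates no other arcs, by Rule 1. The tuple $\alpha(e_i)$ violates all tracked arrows of $e_i$.

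Finally, for distinct $p,e\in E_i$, the complementary tuples $d_p(\cdot,e)$ and $d_e(\cdot,p)$ divide the classes into two groups as required in \cref{lem:meet}. That lemma gives $\sum_K\varphi_i(\rho(p_K))\le\varphi_i(\alpha(e_i))$. Summing over $i$ shows that $\rho$ is a solution.

\emph{Case 2: $\rho$ violates a valid negative clause of a constraint $e$.} We guess whether $\alpha$ violates $e$, and if so we settle $e$. If not, we guess a variable $z$ of this clause with $\alpha(z)=0$ and pin it to $0$. Since $z\notin S$, this changes neither $S$ nor $Z$.

We have $z\in T\subseteq S'$, so $G-Z'$ contains a path from $s$ to $z$. This path leaves $S$. Let $a$ be its last arc in $Z$. Before the new pin, $a$ was not in $\core_G(Z)$, since that set was contained in $Z'$. After it, the head of $a$ reaches $t$ through $z$ without using $Z$. So the core has grown.
\end{proof}

\section{Hardness results}\label{sec:hardness}
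Throughout this section, $\Gamma$ belongs to none of the classes in Cases 1--4 of \cref{thm:main}. Let $\Delta$ consist of the nonempty zero sets of $\Gamma$ together with $\{0\}$ and $\{1\}$. We first show that crisp constraints are available. We then introduce variables with large domains and the two gadgets that tie them together. The individual classes of zero sets are treated in \cref{ssec:ihsb,ssec:horn,ssec:affine,ssec:other}.

\begin{lemma}\label{lem:crisp}
Let $\Gamma^+$ arise from $\Gamma$ by adding finitely many crisp relations that are pp-definable from $\Delta$. Then \vcsp{\Gamma^+} has a parameterized reduction to \vcsp{\Gamma}.
\end{lemma}
\begin{proof}
Replace every added relation by its pp-definition, and remove equalities by identifying variables. Enforce every atom over a zero set by $k+1$ copies of the corresponding cost function. Identify all variables required to be $1$ with a variable $z_1$, and all variables required to be $0$ with a variable $z_0$. If a variable is required to be both, we have a no-instance. It remains to enforce $(z_1,z_0)=(1,0)$.

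For a tuple $b$, let $b[z_1,z_0]$ denote the tuple of variables with $z_1$ in place of each $1$ and $z_0$ in place of each $0$. Since $\Gamma$ is neither $0$-valid nor $1$-valid, it contains a function $\varphi_0$ that is not minimized by the all-zero tuple and a function $\varphi_1$ that is not minimized by the all-one tuple. Let $b_0$ and $b_1$ be minimizers of these functions. Then
\[g(z_1,z_0)=\varphi_0(b_0[z_1,z_0])+\varphi_1(b_1[z_1,z_0])\]
attains its finite minimum at $(1,0)$, and does not attain it at $(0,0)$ or $(1,1)$.

If some $\varphi\in\Gamma$ has $\varphi(b)<\varphi(\neg b)$ for some $b$, replace $g$ by $(\varphi(b)+1)g+\varphi(b[z_1,z_0])$. This makes $(1,0)$ the unique minimizer. Otherwise, complementing an assignment never changes its cost, so the tie with $(0,1)$ is harmless. In both cases we add $k+1$ copies of $g$ and increase the budget by $(k+1)g(1,0)$.
\end{proof}

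From now on we freely use constants and relations that are pp-definable from $\Delta$. We also use functions obtained from a fixed sum of constraints by minimizing over some variables; each use gets its own copies of these variables. A \emph{step function} is such a function $\psi(x,y)$ with
\[\psi(0,0)=\psi(1,1)=0<\psi(1,0)<\infty.\]

A \emph{position variable} $p$ takes values in some range $[n]$. Its \emph{thresholds} are the Boolean values $[a<p]$ for $0\le a\le n$. In a \emph{positional instance}, constraints may be applied to Boolean variables and to thresholds. A \emph{link} for a permutation $\pi$ of $[n]$ is a positional instance on position variables $p,q\in[n]$ and some private variables. Minimized over the private variables, its cost must equal a constant $B$ if $q=\pi(p)$ and exceed $B$ otherwise. We require that links are computable in polynomial time, and that $B$ and the number of private position variables do not depend on $n$ or $\pi$.

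\begin{lemma}\label{lem:links}
If there is a step function and there are links for all permutations, then \vcsp{\Gamma} is W[1]-hard.
\end{lemma}
\begin{proof}
We reduce from \textsc{Multicolored Clique}~\cite{Book} with $h$ color classes, each numbered by $[n]$. We may assume that there is an edge between every two classes. Create a position variable $p_i\in[n]$ for each class.

For each pair $i<j$, number the edges between the two classes twice: once in order of their endpoints in class $i$, and once in order of their endpoints in class $j$. Create position variables $p_{ij}$ and $q_{ij}$ for the two numberings, and link them by the permutation that translates the first numbering into the second. For each $a$, let $\theta_a$ be the number of these edges whose endpoint in class $i$ is at most $a$, and add the crisp equality $[a<p_i]=[\theta_a<p_{ij}]$. These equalities say that $p_i$ is an endpoint of the edge numbered $p_{ij}$. Connect $q_{ij}$ to $p_j$ in the same way. With $k=\binom h2B$, this positional instance has cost at most $k$ exactly if there is a multicolored clique.

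Now replace each position variable with range $[N]$ by Boolean variables $z_0,\dots,z_N$ for its thresholds, with $z_0=1$ and $z_N=0$. Add $k+1$ copies of $\psi(z_{a-1},z_a)$ for each $a\in[N]$. An assignment of the form $1\cdots10\cdots0$ costs $(k+1)\psi(1,0)$. Every other assignment descends from $1$ to $0$ at least twice, and so costs at least $k+1$ more. Increasing the budget by $(k+1)\psi(1,0)$ for each of the $\Oh(h^2)$ position variables gives an equivalent instance.
\end{proof}

The \emph{mirror} is the permutation $a\mapsto n+1-a$. We say that \emph{negation is available} if $\Delta$ pp-defines $x\ne y$, or if there are links for the mirror. In either case, a link may use negated thresholds. This is clear in the first case. In the second, we introduce a private position variable $\bar p=n+1-p$ and use $\neg[a<p]=[n-a<\bar p]$. If the link under construction has constant $B$, we multiply the mirror link by $B+1$, so that breaking the mirror never pays off.

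Let $r,u$ be zero tuples of $\varphi$, let $I$ be the set of coordinates on which they differ, and let $b$ be any tuple. To \emph{sweep $I$ by $(p,a)$} in a constraint is to place in each coordinate $x\in I$ the term that equals
\[u_x\text{ if }a<p,\qquad b_x\text{ if }a=p,\qquad r_x\text{ if }a>p.\]
If $u_x=1$, this term is one of the thresholds $[a<p]$ and $[a-1<p]$. If $u_x=0$, it is the negation of one of them. Sweeping is therefore possible if $r\le u$ or if negation is available.

\begin{lemma}\label{lem:gadget1}
Suppose that there is a step function, and that $\varphi(\maj(b,r,u))>\varphi(b)$ for some $\varphi\in\Gamma$ and zero tuples $r,u$. If $r\le u$ or negation is available, then there are links for all permutations.
\end{lemma}
\begin{proof}
Let $I$ be the set of coordinates on which $r$ and $u$ differ, and let $\pi$ be a permutation of $[n]$. For each $a\in[n]$, create a \emph{switch}, which is a pair of private variables $(y_a,y'_a)$. Add the constraints $\psi(y_a,0)$ and $\psi(1,y'_a)$. The \emph{rest state} $(0,1)$ of a switch then costs $0$, and every other state has a cost between $1$ and $2\psi(1,0)$.

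For each $a$, add two constraints with function $\varphi$, each in $M=2\psi(1,0)+1$ copies. In the first, sweep $I$ by $(p,a)$. In the second, sweep $I$ by $(q,\pi(a))$. In both, a coordinate $x\notin I$ holds the constant $r_x$ if $b_x=r_x$, the variable $y_a$ if $(r_x,b_x)=(0,1)$, and the variable $y'_a$ if $(r_x,b_x)=(1,0)$.

Consider such a constraint when it equals $b$ on $I$, and let $\mu$ be its minimum cost over the four states of the switch. The rest state gives the tuple $\maj(b,r,u)$ and the state $(1,0)$ gives $b$. So $\mu$ is finite and is not attained in the rest state. Let $\nu\ge1$ be the least cost of a state that attains $\mu$, and put $B=2M\mu+\nu$.

For any $p$ and $q$, the first constraint with index $p$ and the second constraint with index $\pi^{-1}(q)$ equal $b$ on $I$. If one of them costs more than $\mu$, then the total is at least $2M\mu+M>B$. Otherwise the switches with these indices each cost at least $\nu$. The total is then at least $B$, and it exceeds $B$ if the two indices differ.

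If $q=\pi(p)$, put switch $p$ in its best state and all other switches at rest. All constraints with other indices then equal $r$ or $u$, and the total is $B$.
\end{proof}

\begin{lemma}\label{lem:gadget2}
Suppose that there is a step function. Let $r,u,v$ be zero tuples of some $\varphi\in\Gamma$ such that $u$ and $v$ differ from $r$ on disjoint sets $I$ and $J$. Suppose that for some $b$,
\[\varphi(\maj(b,r,u))+\varphi(\maj(b,r,v))>\varphi(b).\]
\begin{enumerate}
\item If $r\le u$ and $r\le v$, then there are links for the mirror.
\item If negation is available and $r\oplus u\oplus v$ is a zero tuple, then there are links for all permutations.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases we may assume that $\varphi(c)\ge\varphi(\maj(c,r,u))$ and $\varphi(c)\ge\varphi(\maj(c,r,v))$ for every $c$, since otherwise \cref{lem:gadget1} applies. Hence every tuple that equals $b$ on $I$ costs at least $\varphi(\maj(b,r,u))$. Likewise, every tuple that equals $b$ on $J$ costs at least $\varphi(\maj(b,r,v))$.

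Given $\pi$, create one constraint with function $\varphi$ for each $a\in[n]$. Sweep $I$ by $(p,a)$ using $r$ and $u$, sweep $J$ by $(q,\pi(a))$ using $r$ and $v$, and put fresh private variables in all other coordinates. Let $B\le\varphi(b)$ be the least cost of a tuple that equals $b$ on $I\cup J$.

If $q\ne\pi(p)$, then the constraints with indices $p$ and $\pi^{-1}(q)$ are distinct. The first equals $b$ on $I$ and the second equals $b$ on $J$. Together they cost more than $\varphi(b)\ge B$.

If $q=\pi(p)$, then the constraint with index $p$ has minimum cost $B$. On $I\cup J$, each other constraint agrees with $r$, $u$, $v$ or $r\oplus u\oplus v$. In the second case of the lemma, all four are zero tuples. In the first case, where $\pi$ is the mirror, we have $a<p$ exactly if $\pi(a)>q$, so only $u$ and $v$ occur. In both cases the other constraints can be completed at cost $0$.
\end{proof}

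\subsection{IHS-B and bijunctive zero sets}\label{ssec:ihsb}
\begin{lemma}\label{lem:hard-ihsb}
If $\Delta$ is IHS-B, then \vcsp{\Gamma} is W[1]-hard.
\end{lemma}
\begin{proof}
By symmetry, let $\Delta$ be IHS-B$^-$. Since $\Gamma$ is not meet-splitting, the meet-splitting inequality fails for some $\varphi\in\Gamma$, some tuple $b$ and some zero tuples $u,v$. In particular, $\varphi(b)<\infty$, and one of the two tuples on the left is not a zero tuple. Say that this is $c=u\wedge(v\vee b)$.

Put $r=u\wedge v$, which is a zero tuple. Since $r\le c\le u$, the tuple $c$ is low and satisfies all valid positive unit clauses. So it violates an arrow $x\to y$. Implications are preserved by $\wedge$ and $\vee$, so $b$ violates this arrow too. Minimize $\varphi$ over all coordinates other than $x$ and $y$. The result is positive and finite at $(1,0)$. It vanishes at $(1,1)$ and $(0,0)$, because neither $x$ nor $y$ is constant. So it is a step function.

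We have $u\wedge(v\vee b)=\maj(b,r,u)$ and $v\wedge(u\vee b)=\maj(b,r,v)$. The first part of \cref{lem:gadget2} thus shows that negation is available. Since $\Gamma$ is not median-splitting, the second part now gives links for all permutations. We conclude by \cref{lem:links}.
\end{proof}

\begin{lemma}\label{lem:hard-bij}
If $\Delta$ is bijunctive but not IHS-B, then \vcsp{\Gamma} is W[1]-hard.
\end{lemma}
\begin{proof}
Since $\Delta$ is not IHS-B$^-$, one of its relations has a valid clause $(x\vee y)$ on two non-constant coordinates. The projection to these coordinates is $x\vee y$ or $x\ne y$. Dually, $\Delta$ pp-defines $\neg x\vee\neg y$ or $x\ne y$. In all cases it pp-defines $x\ne y$, so negation is available.

Since $\Gamma$ is not median-splitting, there are $\varphi\in\Gamma$, a tuple $b$ of finite cost and zero tuples $r,u$ such that $c=\maj(b,r,u)$ is not a zero tuple. The tuple $c$ satisfies all valid unit clauses. It therefore violates a valid clause $(\ell\vee\ell')$ on two non-constant coordinates. The tuple $b$ violates this clause too, because $\maj$ preserves it. Using negation, substitute $\neg x$ for $\ell$ and $y$ for $\ell'$, and minimize over the other coordinates. As in the previous proof, this gives a step function. Now apply the second part of \cref{lem:gadget2} and then \cref{lem:links}.
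\end{proof}

\subsection{Horn and dual Horn zero sets}\label{ssec:horn}
\begin{lemma}\label{lem:hard-horn}
If $\Delta$ is Horn or dual Horn but not IHS-B, then \vcsp{\Gamma} is W[1]-hard.
\end{lemma}
\begin{proof}
By symmetry, let $\Delta$ be Horn. Since $\Gamma$ is not meet-absorbing, some $\varphi\in\Gamma$ has a tuple $b$ of finite cost and a zero tuple $r$ with $b\wedge r\notin R_\varphi$. Put the constant $1$ in each coordinate with $r_x=b_x=1$, put a single variable $y$ in all coordinates with $(r_x,b_x)=(1,0)$, and minimize over the remaining coordinates.

The resulting function $\chi(y)$ satisfies $\chi(1)=0$ and $\chi(0)\le\varphi(b)$. If $\chi(0)=0$ were witnessed by a zero tuple $r'$, then $r'\wedge r=b\wedge r$ would be a zero tuple. Hence $0<\chi(0)<\infty$.

We reduce from \textsc{Hitting Set} with solution size $h$, which is W[2]-hard~\cite{Book}. Create a variable $y$ and a constraint $\chi(y)$ for each element. For each set, require that at least one of its variables is $0$. This requirement can be written with constants and a linear number of clauses $x\wedge y\to z$ on auxiliary variables, and these clauses are available by \cref{lem:post}. There is a hitting set of size at most $h$ exactly if the optimum is at most $h\chi(0)$.
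\end{proof}

\subsection{Affine zero sets}\label{ssec:affine}
\begin{lemma}\label{lem:hard-aff}
If $\Delta$ is affine but not bijunctive, then \vcsp{\Gamma} is W[1]-hard.
\end{lemma}
\begin{proof}
By \cref{lem:post}, the relation $x\oplus y=z$ is available. With constants and auxiliary variables, we can thus write any linear equation in linear size.

Since $\Gamma$ is not crisp affine, some $\varphi\in\Gamma$ has both a zero tuple and a tuple $b$ with $0<\varphi(b)<\infty$. Some affine form $\lambda$ over $\mathrm{GF}(2)$ vanishes on $R_\varphi$ but not on $b$. The function $\chi(y)=\min\{\varphi(c):\lambda(c)=y\}$ then satisfies $\chi(0)=0<\chi(1)<\infty$.

The W[1]-hard problem \textsc{Odd Set}~\cite{DFVW} asks for at most $h$ elements that meet every given set an odd number of times. Create a variable $y$ and a constraint $\chi(y)$ for each element, add one linear equation for each set, and use the budget $h\chi(1)$.
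\end{proof}

\subsection{All other zero sets}\label{ssec:other}
If none of \cref{lem:hard-ihsb,lem:hard-bij,lem:hard-horn,lem:hard-aff} applies, then $\Delta$ is not Horn, dual Horn, bijunctive or affine. By \cref{lem:post}, the problem with the relations of $\Delta$ added is NP-hard already for $k=0$. \cref{lem:crisp} then shows that \vcsp{\Gamma} is W[1]-hard. This proves Case 5 and completes the proof of \cref{thm:main}.

\section{Conclusion and Discussion}\label{sec:conclusion}
We have classified the parameterized complexity of every finite Boolean valued language. The zero sets determine which inequality is relevant, and the costs determine whether it holds. Each main inequality involves one arbitrary tuple and otherwise only zero tuples. This is a much weaker demand than the multimorphisms that govern polynomial-time solvability~\cite{CCJK}. It reflects the fact that an assignment of small cost violates only a few constraints.

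The main question that we leave open is the classification over larger finite domains. The two gadgets of \cref{sec:hardness} use little about the domain. Our algorithms, however, depend on describing zero sets by clauses, and it is not clear what should replace this description. We have also not treated the version of~\cite{KKPW3} that adds a second budget on large weights.

A second direction concerns preprocessing. All three splitting classes have bijunctive or IHS-B zero sets, so essential constraints of their \textsc{MinCSP} versions can be detected in polynomial time~\cite{JV}. In the valued setting, knowing that a constraint is violated does not tell us what it costs or which tuple it takes. Can one nevertheless obtain algorithms whose superpolynomial factor depends only on the cost of the non-essential constraints?

\end{document}
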